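\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\bar{\Phi}}

\begin{document}

\title{When Can One Just Add 1.64 Standard Errors?\\ Never-Empty Confidence Intervals under Partial Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar parameter lies between two bounds whose estimators are asymptotically normal with correlation $\rho$. \citet{Stoye20} proposed a never-empty confidence interval for this problem. He proved that it can use the one-sided normal critical value if $\rho=0$ and coverage is at least $86\%$, and his simulations indicated the same for all $\rho\le .8$. I show the following for every coverage level above $50\%$:
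\begin{itemize}
\item The one-sided critical value is valid if and only if $\rho\le0$. The coverage shortfall increases strictly in $\rho>0$, but at the $95\%$ level it stays below $.0001$ up to $\rho=.8$.
\item A new never-empty interval is valid for every $\rho$ and needs neither simulation nor tuning. It coincides with Stoye's for $\rho\le0$ and with that of \citet{IM04} in their leading case.
\item As the estimated bounds move apart, its critical values approach the one-sided value as fast as validity permits, including the leading constant.
\item The construction extends to any finite number of lower and upper bounds.
\end{itemize}
\end{abstract}

\section{Introduction}

If an identified interval is long, a $95\%$ confidence interval for a point in it only needs to add $1.64$ standard errors to each estimated bound \citep{IM04}. If it is short, this undercovers. If the bounds cross because the model is misspecified, the result can also be empty or spuriously precise \citep{AK24}.\footnote{See \citet{Molinari20} for a survey of inference under partial identification.}

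\citet{Stoye20} addresses both problems by taking the union with an ordinary confidence interval for a pseudotrue value. His general procedure calibrates the number of added standard errors by simulation. His sharpest result is that no calibration is needed if the bound estimators are uncorrelated and coverage is at least $86\%$. I call the uncalibrated procedure the \emph{shortcut}. He reports numerical evidence that it is exact for correlations up to $.8$, suggests that a more general analytic result may exist, and asks whether the idea extends beyond two bounds.

This paper determines when the shortcut works and what should replace it otherwise.
\begin{itemize}
\item The shortcut is valid exactly when the correlation $\rho$ is nonpositive. The numerical evidence is therefore correct for $\rho<0$ and incorrect for every $\rho>0$. I derive the exponential order of the shortfall, which explains why simulation missed it.
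\item The failure is not particular to the shortcut. If $\rho>0$, no valid interval that stays within bounded distance of the estimates can switch to the one-sided critical value, however large the switching threshold.
\item The smallest correction that is possible for distant bounds is attained by solving one equation in the normal distribution function for each endpoint.
\item With $k$ lower and $\ell$ upper bounds, the correction yields a never-empty interval whose two ends each use the full error probability $\alpha$ when the bounds are far apart.
\end{itemize}

I take the pseudotrue coverage target from \citet{AK24} and the union construction from \citet{Stoye20}. The main proof conditions on a sufficient statistic for the slackness of one bound. Conditioning is also how \citet{ARP23} and \citet{CS23} obtain tuning-free tests that approach a one-sided test as other inequalities become slack. Their tests apply to far more general models, but the implied confidence sets can be empty. \citet{BGOV24} show that Stoye's interval is less powerful than that of \citet{IM04} if the bound estimators are ordered by construction. The new interval coincides with the latter in the limit experiment behind that comparison. The sign-change arguments that I use are classical \citep{Karlin68}.

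Section \ref{sec:two} treats two bounds and Section \ref{sec:many} intersection bounds. Section \ref{sec:num} gives a numerical illustration, and Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{A Width-Adaptive Confidence Interval}\label{sec:two}

The identified set is $\Theta_I=[\theta_L,\theta_U]$. It is empty if $\Delta\equiv\theta_U-\theta_L$ is negative.

\begin{assumption}\label{as:1}
The data generating process, including $(\theta_L,\theta_U)$ and scale constants $s_L,s_U>0$, may depend on the sample size $n$.
\begin{enumerate}
\item[(i)] $\bigl((\hat\theta_L-\theta_L)/s_L,(\hat\theta_U-\theta_U)/s_U\bigr)$ converges in distribution to a centered normal vector with unit variances and correlation $\rho\in(-1,1]$.
\item[(ii)] There are estimators with $(\hat s_L/s_L,\hat s_U/s_U)\overset{p}{\to}(1,1)$ and $\hat\rho\overset{p}{\to}\rho$, where $|\hat\rho|\le1$.
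\item[(iii)] $m\cdot(s_L/\hat s_L-1,\,s_U/\hat s_U-1)\overset{p}{\to}0$, where $m=\max\{-\Delta,0\}/(s_L+s_U)$.
\end{enumerate}
\end{assumption}

Part (iii) follows from (ii) if the model is correct or locally misspecified; see also Remark \ref{rem:iii}. In the \emph{Gaussian model}, the vector in (i) is exactly normal and $(s_L,s_U,\rho)$ is known. I write all formulas for that model. Feasible versions plug in $(\hat s_L,\hat s_U,\hat\rho)$.

The coverage target is $\Theta_I^*=\Theta_I\cup\{\theta^*\}$, where
\[
\theta^*=\frac{s_U\theta_L+s_L\theta_U}{s_L+s_U},\qquad
\hat\theta^*=\frac{s_U\hat\theta_L+s_L\hat\theta_U}{s_L+s_U},\qquad
s^*=\frac{s_Ls_U\sqrt{2+2\rho}}{s_L+s_U}
\]
are the pseudotrue value, its estimator, and the standard error of that estimator.

\begin{definition}
A confidence set $CI$ is valid if, in the Gaussian model, $\Pr(\theta\in CI)\ge1-\alpha$ for all $(\theta_L,\theta_U)$ and $\theta\in\Theta_I^*$. It is asymptotically valid if $\liminf_n\inf_{\theta\in\Theta_I^*}\Pr(\theta\in CI)\ge1-\alpha$ under Assumption \ref{as:1}.
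\end{definition}

Because Assumption \ref{as:1} allows drifting sequences, asymptotic validity includes uniformity in $\Delta$. Throughout, $0<\alpha<1/2$, $\bP=1-\Phi$, $\phi=\Phi'$, $\hat\Delta=\hat\theta_U-\hat\theta_L$, and
\[
c=\bP^{-1}(\alpha),\qquad z=\bP^{-1}(\alpha/2).
\]

\citet{Stoye20} considers the intervals
\[
CI(x)=[\hat\theta_L-xs_L,\ \hat\theta_U+xs_U]\cup[\hat\theta^*-zs^*,\ \hat\theta^*+zs^*].
\]
Let $W(\rho,x)$ be the supremum of $\Pr(\theta\notin CI(x))$ over $\theta_L\le\theta\le\theta_U$ in the Gaussian model. His interval is $CI_{MA}=CI(c_{MA}(\rho))$, where $c_{MA}(\rho)=\min\{x:W(\rho,x)\le\alpha\}$. The shortcut is $CI(c)$, and its coverage shortfall is $\eta(\rho)=W(\rho,c)-\alpha$.

\begin{theorem}\label{thm:short}
The shortcut is valid if and only if $\rho\le0$. More precisely:
\begin{enumerate}
\item[(a)] If $\rho\le0$, then $\eta(\rho)=0$ and $c_{MA}(\rho)=c$, and the shortcut is also asymptotically valid.
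\item[(b)] Both $\eta$ and $c_{MA}$ are strictly increasing on $[0,1]$.
\item[(c)] $\lim_{\rho\downarrow0}\rho^4\log\eta(\rho)=-4z^2$.
\item[(d)] If $\alpha=.05$ and $\rho\le.8$, then $\eta(\rho)<10^{-4}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:short}.\end{proof}

Theorem \ref{thm:short} does not affect the validity of $CI_{MA}$ with an exactly computed critical value. It refutes the simulation-based claim that this value equals $c$ for small positive $\rho$.

To see why the threshold is zero, set $s_L=s_U=1$ and $\theta=\theta_L$. Relative to the one-sided benchmark, the shortcut loses coverage when its upper end falls below $\theta_L$. If $\rho>0$ and $\Delta$ is large, this has probability $\exp(-\Delta^2/2+O(\Delta))$. It gains coverage when the interval around $\hat\theta^*$ repairs a miss at the lower end. That requires $\hat\theta_U$ to be far too low while $\hat\theta_L$ is too high, which has probability $\exp(-\Delta^2/(2-2\rho^2)+O(\Delta))$. The loss eventually dominates.

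The remedy is to deduct the conditional probability of a miss at the far end from the error probability allowed at the near end. Define
\[
T(x,y)=\max\Bigl\{z,\ \frac{c-y}{\rho}-x,\ -y\Bigr\}\ \text{ if }\rho>0,\qquad T(x,y)=\infty\ \text{ if }\rho\le0.
\]

\begin{definition}\label{def:wa}
Let $\hat c_L$ be the largest solution $x$ of
\begin{equation}\label{eq:crit}
\bP(x)+\bP\Bigl(T\Bigl(x,-\frac{\hat\Delta+xs_L}{s_U}\Bigr)\Bigr)=\alpha,
\end{equation}
and define $\hat c_U$ by exchanging $s_L$ and $s_U$. The width-adaptive confidence interval is
\[
CI_{WA}=\Bigl[\min\{\hat\theta_L-\hat c_Ls_L,\ \hat\theta^*-zs^*\},\ \max\{\hat\theta_U+\hat c_Us_U,\ \hat\theta^*+zs^*\}\Bigr].
\]
\end{definition}

The second term in \eqref{eq:crit} is continuous and lies in $[0,\alpha/2]$. Hence solutions exist, and all of them lie in $[c,z]$. The interval has length at least $2zs^*$.

\begin{theorem}\label{thm:valid}
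For every $\rho\in(-1,1]$, $CI_{WA}$ is valid and asymptotically valid.
\end{theorem}
\begin{proof}See Appendix \ref{app:valid}.\end{proof}

\begin{remark}\label{rem:ends}
If $\rho\le0$, then $CI_{WA}$ is the shortcut. At the other extreme, let $\rho=1$, $s_L=s_U=s$, and $\delta=\hat\Delta/s\ge0$. This is the limit experiment for ordered estimators near point identification \citep{Stoye09,BGOV24}. Then \eqref{eq:crit} reduces to $\bP(x)+\bP(x+\delta)=\alpha$. Its solution is at least $z-\delta/2$, so the terms involving $\hat\theta^*$ are redundant and $CI_{WA}$ is exactly the interval of \citet{IM04}.
\end{remark}

\begin{remark}\label{rem:iii}
The weights in $\theta^*$ depend on the scales. If they are estimated, the error of $\hat\theta^*$ contains $\Delta$ times the error in the weights, which need not be negligible for fixed $\Delta<0$. Assumption \ref{as:1}(iii) controls this term. The issue arises equally for $CI_{MA}$.
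\end{remark}

The next result shows that the correction is as small as possible for distant bounds. For $\rho>0$, let
\[
e_L(\hat\Delta)=\frac1{\phi(c)}\,\bP\Bigl(\frac{c+(\hat\Delta+cs_L)/s_U}{\rho}-c\Bigr),
\]
and define $e_U$ by exchanging $s_L$ and $s_U$.

\begin{theorem}\label{thm:opt}
Consider the Gaussian model with fixed $s_L,s_U$ and $\rho\in(0,1]$.
\begin{enumerate}
\item[(a)] As $\hat\Delta\to\infty$, $\hat c_L-c\sim e_L(\hat\Delta)$ and $\hat c_U-c\sim e_U(\hat\Delta)$. For large $\hat\Delta$, $CI_{WA}=[\hat\theta_L-\hat c_Ls_L,\hat\theta_U+\hat c_Us_U]$.
\item[(b)] Let $\kappa\in[0,1)$ and $K\in(0,\infty)$. Suppose that a confidence set always satisfies $\inf CI\ge\min\{\hat\theta_L,\hat\theta_U\}-K$ and that, whenever $\hat\Delta\ge K$,
\[
CI\subseteq\bigl[\hat\theta_L-(c+\kappa e_L(\hat\Delta))s_L,\ \hat\theta_U+(c+\kappa e_U(\hat\Delta))s_U\bigr].
\]
Then $\Pr(\theta_L\in CI)<1-\alpha$ for all sufficiently large $\Delta$.
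\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:opt}.\end{proof}

The first condition in (b) excludes devices such as reporting the whole real line for small $\hat\Delta$. Subject to it, the case $\kappa=0$ and Theorem \ref{thm:short}(a) answer the question in the title: a valid interval can use the one-sided critical value for all large $\hat\Delta$ if and only if $\rho\le0$.

The proof of Theorem \ref{thm:valid} has three main steps. The first reduces the problem to an endpoint of $\Theta_I$. The second conditions on a normal statistic $S$ whose mean is the slackness of the other bound, and shows that conditional noncoverage is at most $\alpha$ when $S\ge0$. Conditional noncoverage can exceed $\alpha$ when $S$ is sufficiently negative. The third step shows that such values matter most under point identification, where the interval around $\hat\theta^*$ already guarantees coverage.

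\section{Intersection Bounds}\label{sec:many}

Now let $\Theta_I=[\max_{i\le k}\theta_{L,i},\ \min_{j\le\ell}\theta_{U,j}]$, as in the finite case of \citet{CLR13}. The pseudotrue value $\theta^*$ is the unique solution of
\begin{equation}\label{eq:pseudo}
\max_i\frac{\theta_{L,i}-\theta}{s_{L,i}}=\max_j\frac{\theta-\theta_{U,j}}{s_{U,j}}.
\end{equation}
It lies in $\Theta_I$ if that set is nonempty. Assumption \ref{as:1} is imposed on every pair $(i,j)$, with $m$ now denoting the positive part of the common value in \eqref{eq:pseudo}. In the Gaussian model, all estimators are jointly normal with known covariance matrix.

For an integer $h\ge1$, put $c_h=\bP^{-1}(\alpha/h)$ and $z_h=\bP^{-1}(\alpha/(2h))$. Let $T_h$ be $T$ with $(c_h,z_h)$ in place of $(c,z)$, \emph{omitting the entry $-y$ if $k\ne\ell$}. For each pair $(i,j)$, using that pair's estimators, scales, and correlation, let $\hat c_L$ be the largest solution of
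\begin{equation}\label{eq:critk}
k\bP(x)+\ell\,\bP\Bigl(T_\ell\Bigl(x,-\frac{\hat\Delta+xs_L}{s_U}\Bigr)\Bigr)=\alpha.
\end{equation}
Define $\hat c_U$ by exchanging $(k,s_L)$ and $(\ell,s_U)$. Set
\[
L_{ij}=\min\{\hat\theta_L-\hat c_Ls_L,\ \hat\theta^*-z_ks^*\},\qquad
H_{ij}=\max\{\hat\theta_U+\hat c_Us_U,\ \hat\theta^*+z_\ell s^*\},
\]
and report
\begin{equation}\label{eq:minmax}
CI_{WA}=\Bigl[\max_i\min_jL_{ij},\ \min_j\max_iH_{ij}\Bigr].
\end{equation}
For $k=\ell=1$, this is Definition \ref{def:wa}. If $i$ and $j$ attain the outer maximum and minimum in \eqref{eq:minmax}, the interval contains $[L_{ij},H_{ij}]$. Its length is therefore at least $(z_k+z_\ell)\min_{i,j}s^*_{ij}$. For pairs with $\rho_{ij}\le0$, the critical values are just $c_k$ and $c_\ell$. For other pairs, they converge to these values as the bounds move apart. A Bonferroni correction over all bounds would instead use $c_{k+\ell}$.

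If lower and upper bounds are estimated from independent samples, exact quantiles can replace $c_k$ and $c_\ell$. Write $Z_i=(\hat\theta_{L,i}-\theta_{L,i})/s_{L,i}$ and $Z_j'=(\theta_{U,j}-\hat\theta_{U,j})/s_{U,j}$, with maxima $\bar Z$ and $\bar Z'$. Let $q_L,q_U$ be the $(1-\alpha)$-quantiles of $\bar Z,\bar Z'$. Let $\gamma_L,\gamma_U$ be the $(1-\alpha/2)$-quantiles of $\bar Z+N$ and $\bar Z'+N$, where $N$ is an independent standard normal. With $\bar X(\theta)=\max_i(\hat\theta_{L,i}-\theta)/s_{L,i}$ and $\bar Y(\theta)=\max_j(\theta-\hat\theta_{U,j})/s_{U,j}$, define
\[
CI_{ind}=\bigl\{\theta:\ \bar X(\theta)\le\max\{q_L,\bar Y(\theta)+\gamma_L\},\ \ \bar Y(\theta)\le\max\{q_U,\bar X(\theta)+\gamma_U\}\bigr\}.
\]
This is an interval, and it contains the point at which $\bar X=\bar Y$. For $k=\ell=1$, it is the shortcut with $\rho=0$.

\begin{theorem}\label{thm:many}
Let $k,\ell\ge1$.
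\begin{enumerate}
\item[(a)] The interval \eqref{eq:minmax} is valid and asymptotically valid for every correlation matrix with all $\rho_{ij}>-1$.
\item[(b)] If the vectors $(Z_i)$ and $(Z_j')$ are independent, then $CI_{ind}$ is valid, whatever the correlations within each vector.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendices \ref{app:valid} and \ref{app:ind}.\end{proof}

\section{Numerical Illustration}\label{sec:num}

Table \ref{tb:1} shows how many standard errors each interval adds to the estimated bounds when $k=\ell=1$, $s_L=s_U=s$, and $\alpha=.05$. With $\delta=\hat\Delta/s$, this number is the larger of the critical value and $z\sqrt{(1+\rho)/2}-\delta/2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
&\multicolumn{4}{c}{$CI_{WA}$}&\multicolumn{4}{c}{$CI_{MA}$}\\
\cmidrule(lr){2-5}\cmidrule(lr){6-9}
$\delta$&0&.5&1&2&0&.5&1&2\\
\midrule
$\rho=0$&1.645&1.645&1.645&1.645&1.64&1.64&1.64&1.64\\
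$\rho=.8$&1.859&1.654&1.646&1.645&1.86&1.64&1.64&1.64\\
$\rho=.95$&1.960&1.744&1.665&1.645&1.94&1.70&1.70&1.70\\
$\rho=1$&1.960&1.770&1.681&1.646&1.96&1.96&1.96&1.96\\
\bottomrule
\end{tabular}
\caption{Standard errors added to each estimated bound. The left panel solves \eqref{eq:crit}. The right panel uses the simulated critical values in Table 1 of \citet{Stoye20}.}
\label{tb:1}
\end{table}

For $0<\rho<1$, $CI_{WA}$ can be slightly longer than $CI_{MA}$ when $\delta$ is small. It is shorter when $\delta$ is large, and the gain is substantial for high $\rho$. At $\rho=0$ the two agree, so the intervals that \citet{Stoye20} reports for the data of \citet{QHR18} are unchanged.

Stoye's table uses four million draws, so a simulated coverage probability has standard error of about $1.1\times10^{-4}$. By Theorem \ref{thm:short}(d), the shortfall for $\rho\le.8$ is smaller than that. His practical advice for this range is sound, and it now comes with a guarantee of $94.99\%$ coverage.

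\section{Conclusion}\label{sec:conc}

The one-sided critical value can be used exactly when the bound estimators are not positively correlated. Otherwise a correction is unavoidable, and one scalar equation per endpoint delivers the smallest one possible for distant bounds. The resulting interval is never empty and extends to intersection bounds.

Two questions remain open. Theorem \ref{thm:opt} concerns large $\hat\Delta$ and does not establish optimal expected length at moderate widths. Also, I do not know whether the exact quantiles in Theorem \ref{thm:many}(b) remain usable when lower and upper bound estimators are dependent.

\appendix

\section{Proof of Theorems \ref{thm:valid} and \ref{thm:many}(a)}\label{app:valid}

Theorem \ref{thm:valid} is the case $k=\ell=1$ of Theorem \ref{thm:many}(a). Steps 1--4 concern the Gaussian model. Fix a pair of bounds and a value $\theta$, and write
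\[
X=\frac{\hat\theta_L-\theta}{s_L}=Z-a,\qquad Y=\frac{\theta-\hat\theta_U}{s_U}=Z'-b.
\]
Here $Z,Z'$ are standard normal with correlation $-\rho$, and $\theta\in[\theta_L,\theta_U]$ means $a,b\ge0$. Put $\tau=\sqrt{1-\rho^2}$ and $\gamma_h=\sqrt{2+2\rho}\,z_h$, and define
\begin{align*}
R_L&=\{(x,y):x-y\ge\gamma_k,\ \ k\bP(x)+\ell\bP(T_\ell(x,y))\le\alpha\},\\
R_U&=\{(x,y):y-x\ge\gamma_\ell,\ \ \ell\bP(y)+k\bP(T_k(y,x))\le\alpha\}.
\end{align*}
We have $Y=-(\hat\Delta+Xs_L)/s_U$ and $X-Y=\sqrt{2+2\rho}\,(\hat\theta^*-\theta)/s^*$. Also, the left side of \eqref{eq:critk} is below $\alpha$ for $x>\hat c_L$. Hence $\theta<L_{ij}$ implies $(X,Y)\in R_L$, and likewise $\theta>H_{ij}$ implies $(X,Y)\in R_U$. Note that $x\ge c_k>0$ on $R_L$ and $y\ge c_\ell>0$ on $R_U$. Steps 1--3 prove that
\begin{equation}\label{eq:key}
k\Pr(R_L)+\ell\Pr(R_U)\le\alpha\qquad\text{for all }a,b\ge0.
\end{equation}

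\paragraph{Step 1: Reduction to $a=0$.}
Hold $a+b$ fixed. Then $X+Y$ has a fixed distribution and is independent of $D=X-Y\sim N(\mu,\sigma^2)$, where $\mu=b-a$ and $\sigma^2=2+2\rho$. Since $\rho\le1$, replacing $(x,y)$ by $(x+t,y-t)$ with $t>0$ does not decrease $T_\ell(x,y)$. It therefore maps $R_L$ into itself. The opposite shift maps $R_U$ into itself. Consequently,
\[
G(d)=k\Pr(R_L\mid D=d)+\ell\Pr(R_U\mid D=d)
\]
is nonincreasing for $d\le0$, zero near $0$, and nondecreasing for $d\ge0$. The derivative of $\mathrm{E}\,G(D)$ in $\mu$ is a positive multiple of
\[
\int e^{\mu t/\sigma^2}\phi(t/\sigma)\,dG(t).
\]
This integral is nondecreasing in $\mu$ because $t\,dG(t)\ge0$. So $\mathrm{E}\,G(D)$ is maximized over $|\mu|\le a+b$ at an endpoint, that is, at $a=0$ or $b=0$. The cases are symmetric, so let $a=0$.

\paragraph{Step 2: A conditional bound.}
The statistic $S=-Y-\rho X\sim N(b,\tau^2)$ is independent of $X\sim N(0,1)$. Let $g(s)$ be the left side of \eqref{eq:key} conditional on $S=s$, so that $Y=-\rho X-s$. I claim that $g(s)\le\alpha$ for $s\ge0$.

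Suppose $(X,Y)\in R_U$ and write $w=-X$. The inequalities $Y-X\ge\gamma_\ell$ and $Y\ge c_\ell$, together with $\gamma_\ell\ge(1+\rho)z_\ell$, give
\begin{equation}\label{eq:w}
w\ge z_\ell,\qquad \rho w\ge c_\ell+s.
\end{equation}
If $\rho\le0$, this is impossible, and so $g(s)\le k\bP(c_k)=\alpha$.

Let $\rho>0$. Given $S=s$, we have $T_\ell(X,Y)=\max\{z_\ell,(c_\ell+s)/\rho,s+\rho X\}$, where the last entry is present only if $k=\ell$. This is nondecreasing in $X$. Thus $R_L$ implies $X\ge u$, where $u\in(c_k,z_k]$ is the unique solution of
\[
k\bP(u)+\ell\bP(v)=\alpha,\qquad v=T_\ell(u,-\rho u-s).
\]
The claim follows if $R_U$ implies $w\ge v$. By \eqref{eq:w}, this can fail only if $k=\ell$ and $v=s+\rho u$. Suppose that $w<v$ in this case. Then
\[
0<Y=\rho w-s<\rho u\le u\le v,\qquad \rho(u+v)\ge(v-s)+(c_k+s)>c_k+w.
\]
Hence $T_k(Y,X)=\max\{z_k,(c_k+w)/\rho-Y,w\}\le v+u-Y$. Since $\phi$ decreases on $[0,\infty)$,
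\[
\bP(Y)+\bP(T_k(Y,X))\ge\bP(Y)+\bP(v+u-Y)>\bP(u)+\bP(v)=\alpha/k.
\]
This contradicts $(X,Y)\in R_U$ and proves the claim.

\paragraph{Step 3: Removing the conditioning.}
If $\rho=1$, then $S=b\ge0$ and \eqref{eq:key} follows. Let $|\rho|<1$. Dropping the second restriction from $R_L$ and $R_U$ gives
\begin{equation}\label{eq:gt}
g(s)\le\tilde g(s)\equiv k\bP\Bigl(\frac{\gamma_k-s}{1+\rho}\Bigr)+\ell\bP\Bigl(\frac{\gamma_\ell+s}{1+\rho}\Bigr).
\end{equation}
With subscripts denoting the value of $b$, we have $\mathrm{E}_0\,\tilde g(S)=k\bP(z_k)+\ell\bP(z_\ell)=\alpha$. The two densities in $\tilde g'$ have a log ratio that is linear and increasing in $s$, so $\tilde g$ first decreases and then increases. Also, $\tilde g(0)<\alpha<\tilde g(-\infty)$. Thus there is $s_0<0$ with $\tilde g>\alpha$ on $(-\infty,s_0)$ and $\tilde g\le\alpha$ on $[s_0,0]$.

Let $\bar g$ equal $\tilde g$ below $s_0$ and $g$ elsewhere. Then $g\le\bar g\le\tilde g$. By Step 2, $\bar g-\alpha$ is positive below $s_0$ and nonpositive elsewhere. The likelihood ratio $\Lambda$ of $N(b,\tau^2)$ to $N(0,\tau^2)$ is nondecreasing, so
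\[
\mathrm{E}_b[g(S)-\alpha]\le\mathrm{E}_0[(\bar g(S)-\alpha)\Lambda(S)]\le\Lambda(s_0)\,\mathrm{E}_0[\bar g(S)-\alpha]\le0.
\]
This proves \eqref{eq:key}.

\paragraph{Step 4: Combining the pairs.}
By the union bound,
\[
\Pr(\theta\notin CI_{WA})\le k\max_i\min_j\Pr(L_{ij}>\theta)+\ell\max_j\min_i\Pr(H_{ij}<\theta).
\]
Let $i^*$ attain the first maximum and $j^*$ the second. Then
\begin{equation}\label{eq:pair}
\Pr(\theta\notin CI_{WA})\le k\Pr(L_{i^*j^*}>\theta)+\ell\Pr(H_{i^*j^*}<\theta).
\end{equation}
For $\theta\in\Theta_I$, this is at most $\alpha$ by \eqref{eq:key}.

If $\Theta_I$ is empty, then $\min_ia_i=\min_jb_j=-m$ at $\theta=\theta^*$. Choose $j$ with $b_j=-m$. For every $i$, we have $X_i-Y_j\le Z_i-Z_j'$ and therefore $\Pr(L_{ij}>\theta^*)\le\bP(z_k)=\alpha/(2k)$. So the lower endpoint exceeds $\theta^*$ with probability at most $\alpha/2$. The upper endpoint is symmetric.

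\paragraph{Step 5: Estimated scales and correlations.}
Take any sequence $\theta_n\in\Theta_I^*$. It suffices to consider subsequences along which $\Theta_I$ is always empty or always nonempty and the indices selected in Step 4 are constant. Hats on $X,Y$ indicate estimated scales.

In the empty case, Assumption \ref{as:1}(ii) and (iii) give $\hat X_i-\hat Y_j\le Z_i-Z_j'+o_p(1)$. Since $\rho_{ij}>-1$, the bounds in Step 4 hold in the limit.

In the nonempty case, \eqref{eq:pair} holds for every $n$. Pass to a subsequence along which $(a,b)$ converges in $[0,\infty]^2$ for the selected pair. If $a\to\infty$, then $\Pr(\hat X\ge c_k)\to0$ and $\limsup\ell\Pr(\hat Y\ge c_\ell)\le\alpha$, which suffices. The case $b\to\infty$ is symmetric. Otherwise, $(\hat X,\hat Y,\hat\rho)$ converges in distribution to its counterpart in the Gaussian model. The set of triples $(x,y,\rho)$ with $(x,y)\in R_L$ is closed. For $\rho>0$ this follows from continuity. For $\rho\le0$ it holds because $R_L\subseteq\{x-y\ge\gamma_k,\ x\ge c_k\}$ for every $\rho$, with equality if $\rho\le0$. The same applies to $R_U$. The portmanteau theorem and \eqref{eq:key} complete the proof. \qed

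\section{Proof of Theorem \ref{thm:short}}\label{app:short}

Keep the notation above, with $k=\ell=1$ and $\gamma=\gamma_1$. The interval $CI(x)$ misses $\theta$ exactly when $|X-Y|>\gamma$ and $\max\{X,Y\}>x$. Subtracting $\min\{a,b\}$ from both $a$ and $b$ enlarges this event. By symmetry, $W(\rho,x)=\sup_{b\ge0}r(b)$, where
\[
r(b)=\Pr(X>x,\ X-Y>\gamma)+\Pr(Y>x,\ Y-X>\gamma)
\]
is evaluated at $a=0$. As $b\to\infty$, $r(b)\to\bP(x)$ uniformly in $\rho$. It follows that $W$ is continuous and $W(\rho,x)\ge\bP(x)$.

For $\rho\le0$, the shortcut equals $CI_{WA}$, so Theorem \ref{thm:valid} gives $W(\rho,c)=\alpha$. Step 5 above applies to the shortcut with $R_L=\{x-y\ge\gamma,\ x\ge c\}$ and its mirror image, even if $\hat\rho>0$. This proves (a).

\paragraph{Step 1: A lower bound on the shortfall.}
Let $0<\rho<1$, $x=c$, and $t=b+c$. Then $r(b)-\alpha=A(t)-B(t)$, where
\begin{align*}
A(t)&=\Pr(Y>c,\ Y-X>\gamma)\le\bP(t),\\
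B(t)&=\Pr(X>c,\ X-Y\le\gamma)=\int_0^\infty\phi(c+u)\,\bP\Bigl(\frac{t-\gamma+\rho c+(1+\rho)u}{\tau}\Bigr)du.
\end{align*}
The last equality uses $X-Y=(1+\rho)X+S$. Take $t_0=\gamma/(1-\tau)>c$. Since $(t_0-\gamma)/\tau=t_0$, we have $B(t_0)\le\alpha\bP(t_0)$. Given $Y=y>c$, $X$ is normal with mean $-\rho(y+b)\le-\rho t_0\le-\gamma$, where the last inequality uses $\rho+\tau\ge1$. Thus $A(t_0)\ge\bP(t_0)/2$, and
\begin{equation}\label{eq:low}
\eta(\rho)\ge\bigl(\tfrac12-\alpha\bigr)\bP(t_0)>0.
\end{equation}

\paragraph{Step 2: Monotonicity.}
Put $p=\sqrt{(1+\rho)/2}$, $q=\sqrt{1-p^2}$, and $\mu=b/(2p)$, with $0<\rho<1$. Let $Q(h,h')$ be the probability that two standard normals with correlation $p$ exceed $h$ and $h'$. Then
\[
r=Q(z-\mu,x)+Q(z+\mu,x+2p\mu).
\]
Define $M=\bP/\phi$, $E=e^{2z\mu}$, and
\[
u=\frac{x-pz+p\mu}{q},\qquad v=\frac{z-px-\rho\mu}{q},\qquad F=\phi(z+\mu)\phi(u)=\phi(x+2p\mu)\phi(v).
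\]
Note that $pu+v=q(z+\mu)$. The derivative of $Q$ in its correlation is the bivariate normal density \citep{Plackett54}. Treating $(\mu,p)$ as the variables, we obtain
\[
\partial_\mu r=F\,[(E-1)M(u)-2pM(v)],\qquad \partial_pr=F\,[(E+1)/q-2\mu M(v)].
\]
I claim that $\partial_pr>0$ at every maximizer over $\mu\ge0$. This is clear if $\mu=0$. Otherwise $\partial_\mu r=0$, and $\partial_pr\le0$ would imply
\[
M(v)\ge\frac{E+1}{2q\mu},\qquad M(u)\ge\frac{p(E+1)}{q\mu(E-1)}.
\]
Since $w<1/M(w)$ for every real $w$, this gives the contradiction
\[
q(z+\mu)=pu+v<q\mu\,\frac{E-1}{E+1}+\frac{2q\mu}{E+1}=q\mu.
\]

Now let $0<\rho_1<\rho_2\le1$ and $W(\rho_1,x)>\bP(x)$. Suppose that $W(\cdot,x)$ attains its maximum over $[\rho_1,\rho_2]$ at some $\rho<\rho_2$. There, $W(\rho,x)>\bP(x)$, so the supremum over $\mu$ is attained. By the claim, a small increase in $\rho$ raises $W$, a contradiction. Hence $W(\rho_2,x)>W(\rho_1,x)$. By \eqref{eq:low}, this conclusion applies both to $x=c$ and to $x=c_{MA}(\rho_1)>c$. Together with (a), it proves (b).

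\paragraph{Step 3: An upper bound on the shortfall.}
Let $x=c$ again. I show that
\begin{equation}\label{eq:up}
0<\rho\le c/z,\quad t>c,\quad B(t)\ge\bP(t)\quad\Longrightarrow\quad\eta(\rho)\le\bP(t).
\end{equation}
The shortcut's noncoverage probability given $S=s$ is
\[
g_0(s)=\bP\Bigl(\max\Bigl\{c,\frac{\gamma-s}{1+\rho}\Bigr\}\Bigr)+\bP\Bigl(\max\Bigl\{\frac{c+s}{\rho},\frac{\gamma+s}{1+\rho}\Bigr\}\Bigr).
\]
It exceeds $\alpha$ for $s\ge s_1\equiv\gamma-(1+\rho)c>0$. For $s\le s_1$, we have $g_0=\min\{\tilde g,g_1\}$, with $\tilde g$ from \eqref{eq:gt} and
\[
g_1(s)=\bP\Bigl(\frac{\gamma-s}{1+\rho}\Bigr)+\bP\Bigl(\frac{c+s}{\rho}\Bigr).
\]
The function $g_1$ exceeds $\alpha$ for $s\le-c$. It is convex on $[-c,s_1]$, where both arguments are nonnegative, and $g_1(0)\le\alpha$ because $c/\rho\ge z$. Therefore $\{g_0\le\alpha\}$ is the union of two intervals containing $0$. It is thus an interval $[s_-,s_+]$, with $s_-<s_+$ because $\tilde g(0)<\alpha$.

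Let $b_0=t-c$ and $0<b<b_0$. The function $e^{bs/\tau^2}$ is a concave power of $e^{b_0s/\tau^2}$. The chord through the points $s_\pm$ therefore yields $\lambda_0,\lambda_1\ge0$ such that, for all $s$,
\[
(g_0(s)-\alpha)\,e^{bs/\tau^2}\le(g_0(s)-\alpha)\bigl(\lambda_0+\lambda_1e^{b_0s/\tau^2}\bigr).
\]
Integrating against $N(0,\tau^2)$ bounds $r(b)-\alpha$ by a nonnegative combination of $r(0)-\alpha$ and $r(b_0)-\alpha$. The former is nonpositive because $g_0\le\tilde g$, and the latter because $A(t)\le\bP(t)\le B(t)$. For $b\ge b_0$, we have $r(b)-\alpha\le\bP(b+c)\le\bP(t)$. This proves \eqref{eq:up}.

\paragraph{Step 4: Parts (c) and (d).}
As $\rho\downarrow0$, $t_0\sim2\sqrt2\,z/\rho^2$, so $\log\bP(t_0)\sim-4z^2/\rho^4$. Fix $\epsilon\in(0,1)$ and let $t=(1-\epsilon)t_0$. Then $(t-\gamma)/\tau=t-\epsilon\gamma/\tau$. Restricting the integral in $B$ to $u\le1/t$ gives, for small $\rho$,
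\[
B(t)\ge t^{-1}\phi(c+1)\,\bP(t-\epsilon z)\ge\bP(t),
\]
because $\bP(t-\epsilon z)/\bP(t)$ grows exponentially in $t$. So $\eta(\rho)\le\bP((1-\epsilon)t_0)$ by \eqref{eq:up}. Combining this with \eqref{eq:low} and letting $\epsilon\downarrow0$ proves (c).

For (d), it suffices by (a) and (b) to take $\rho=.8<c/z$. Let $t=3.75$ and $w=2.25$. Then $(1+\rho)/\tau=3$ and $(t-\gamma+\rho c)/\tau<w$. Convexity of $\phi$ on $[1,\infty)$ gives $\phi(c+u)\ge\phi(c)(1-cu)$. Hence
\begin{align*}
B(t)&\ge\phi(c)\int_0^\infty(1-cu)\bP(w+3u)\,du\\
&=\phi(c)\Bigl[\frac{\phi(w)-w\bP(w)}{3}-c\,\frac{(1+w^2)\bP(w)-w\phi(w)}{18}\Bigr].
\end{align*}
To seven decimals, $\phi(w)=.0317397$ and $\bP(w)=.0122245$. Also, $\phi(c)>.103$ and $c<1.645$. Thus $B(t)>1.1\times10^{-4}$, whereas $\bP(3.75)<.9\times10^{-4}$. Now apply \eqref{eq:up}. \qed

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Write $e_L(\hat\Delta)=\bP(y_0)/\phi(c)$, where $y_0=(c+(\hat\Delta+cs_L)/s_U)/\rho-c$. I repeatedly use that $\bP(y+o(1/y))\sim\bP(y)$ as $y\to\infty$.

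\paragraph{Step 1: Part (a).}
The term $T$ in \eqref{eq:crit} is Lipschitz in $x$, uniformly in $\hat\Delta$. For large $\hat\Delta$, it equals $y_0$ at $x=c$. Therefore
\[
\bP(c)-\bP(\hat c_L)=\bP\bigl(y_0+O(\hat c_L-c)\bigr).
\]
Since $\hat c_L\in[c,z]$, this implies $\hat c_L-c=O(e^{-y_0})$. Substituting back gives $\phi(c)(\hat c_L-c)\sim\bP(y_0)$. The argument for $\hat c_U$ is the same. The last claim holds because $\hat\theta^*-\hat\theta_L$ and $\hat\theta_U-\hat\theta^*$ diverge.

\paragraph{Step 2: Coverage lost.}
For (b), let $\theta=\theta_L$, $b=\Delta/s_U$, and $t=b+c\to\infty$. Then $\hat\Delta=-s_LX-s_UY$ and
\begin{equation}\label{eq:dec}
\Pr(\theta\notin CI)-\alpha=\Pr(X\le c,\ \theta\notin CI)-\Pr(X>c,\ \theta\in CI).
\end{equation}
Consider the event $\{c+t^{-2}<Y\le c+1,\ X\le-\rho t/2\}$. On it, $\hat\Delta\ge s_L\rho t/2-s_U(c+1)$. For large $t$, it follows that $\hat\Delta\ge K$ and $e_U(\hat\Delta)\le t^{-2}$, so $\theta\notin CI$. The restriction on $Y$ has probability $\bP(t+t^{-2})-\bP(t+1)\sim\bP(t)$. Given any such $Y$, $X$ is normal with mean at most $-\rho t$ and variance at most $1$. The first term on the right of \eqref{eq:dec} is therefore at least $(1-o(1))\bP(t)$.

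\paragraph{Step 3: Coverage gained.}
Suppose that $X>c$ and $\theta\in CI$. If $\hat\Delta<K$, the first hypothesis gives $\hat\theta_U\le\theta+2K$, and so $S=-Y-\rho X\le2K/s_U$. If $\hat\Delta\ge K$, the second hypothesis gives $0<X-c\le\kappa\bP(y_0)/\phi(c)$, where
\[
y_0=\frac{c+S-(s_L/s_U-\rho)(X-c)}{\rho}.
\]
Thus $X-c$ is bounded and, as in Step 1, it is then $O(e^{-S})$. Fix $\kappa'\in(\kappa,1)$. It follows that there is a constant $K'$, independent of $b$, such that in both cases
\[
S\le K'\qquad\text{or}\qquad0<X-c\le\frac{\kappa'}{\phi(c)}\,\bP\Bigl(\frac{c+S}{\rho}\Bigr).
\]
Recall that $S\sim N(b,1-\rho^2)$ is independent of $X$, whose density on $[c,\infty)$ is at most $\phi(c)$. The last term in \eqref{eq:dec} is thus at most
\[
\Pr(S\le K')+\kappa'\,\mathrm{E}\,\bP\Bigl(\frac{c+S}{\rho}\Bigr)=o(\bP(t))+\kappa'\bP(t),
\]
where the first summand is negligible because $1-\rho^2<1$. Hence \eqref{eq:dec} is at least $(1-\kappa'-o(1))\bP(t)$, which is eventually positive. \qed

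\section{Proof of Theorem \ref{thm:many}(b)}\label{app:ind}

Let $a=a_i$ and $b=b_j$ be the smallest slackness parameters among the lower and upper bounds. Then $Z_i-a\le\bar X\le\bar Z-a$ and $Z_j'-b\le\bar Y\le\bar Z'-b$. At $\theta^*$ we have $a=b$. A miss then implies $\bar Z-Z_j'>\gamma_L$ or $\bar Z'-Z_i>\gamma_U$, and each event has probability $\alpha/2$.

For $\theta\in\Theta_I$, assume by symmetry that $0\le a\le b$, and put $d=b-a$. I bound the probabilities of violating the two restrictions in $CI_{ind}$ by $\alpha\Phi(d)$ and $\alpha\bP(d)$. These sum to $\alpha$.

\paragraph{Step 1: The lower end.}
A violation implies $\bar Z>q_L$ and $Z_j'<\bar Z-\gamma_L+d$. Let $\lambda=\phi(d)/\phi(0)$. The function $\Phi(x+d)-\lambda\Phi(x)$ has derivative $\lambda\phi(x)(e^{-xd}-1)$, so it is maximized at $x=0$. Therefore
\[
\mathrm{E}\bigl[1\{\bar Z>q_L\}\Phi(\bar Z-\gamma_L+d)\bigr]\le\alpha\bigl(\Phi(d)-\lambda/2\bigr)+\lambda\,\mathrm{E}\,\Phi(\bar Z-\gamma_L)=\alpha\Phi(d).
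\]

\paragraph{Step 2: The upper end.}
A violation implies $\bar Z'>\max\{q_U,Z_i+\gamma_U\}+d$. The Gaussian isoperimetric inequality \citep{Borell75,ST78} implies the following: if $f$ is a $1$-Lipschitz function of a standard normal vector and $\Pr(f>x)=\bP(\xi)$, then $\Pr(f>x+d)\le\bP(\xi+d)$ for $d\ge0$. This applies to $\bar Z'$. For $x\ge q_U$ we have $\xi>0$, and log-concavity of $\bP$ gives $\bP(\xi+d)\le2\bP(d)\bP(\xi)$. Conditioning on $Z_i$, the violation probability is therefore at most
\[
2\bP(d)\Pr(\bar Z'>Z_i+\gamma_U)=\alpha\bP(d).\tag*{\qed}
\]

\end{document}
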